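# Splitting an inaccessible cardinal into fat stationary sets

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

A subset of a regular uncountable cardinal $\kappa$ is *fat* if its intersection with each club contains closed sets of all order types $\tau+1<\kappa$. We prove in ZFC that every weakly inaccessible cardinal $\kappa$ is the union of $\kappa$ disjoint fat sets, and even has $\kappa^+$ fat subsets with pairwise bounded intersections. The first result removes the square hypothesis from a theorem of Brodsky and Rinot at these cardinals. The second strengthens the Gitik–Shelah theorem on nonsaturation of the nonstationary ideal.

## 1. Results

By Solovay's theorem [9], a regular uncountable cardinal $\kappa$ is the union of $\kappa$ disjoint stationary sets. We consider the problem whether the pieces can be made fat. Fat sets are of interest because of the theorem of Abraham and Shelah [1]: if $\kappa$ is strongly inaccessible and $A\subseteq\kappa$ is fat, then a forcing of size $\kappa$ adds a club subset of $A$ and no new sequences of length less than $\kappa$.

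For $\kappa=\omega_1$ the answer is positive, as every stationary subset of $\omega_1$ is fat (Friedman [3]). Brodsky and Rinot [2] obtained a partition of $\kappa$ into $\kappa$ fat sets from the principle $\square(\kappa)$.

At some cardinals an extra hypothesis is needed. Let $\kappa=\mu^+$, where $\mu$ is regular and uncountable. Suppose that every stationary subset of $\{\alpha<\kappa:\operatorname{cf}\alpha=\omega\}$ reflects at almost all ordinals of cofinality $\mu$. Then a fat set meets every such stationary set, and so any two fat sets intersect. Relative to large cardinals, this situation is consistent for $\omega_2$ [7], and for all $\omega_n$ with $n\ge2$ [5].

These results leave open whether an inaccessible cardinal must have even two disjoint fat subsets. The theorem of [2] does not apply, for instance, to any weakly compact cardinal. The closest results in ZFC concern saturation. Gitik and Shelah [4] proved that the nonstationary ideal on a regular $\kappa>\omega_1$ is not $\kappa^+$-saturated. Krueger [6] showed that if $\kappa$ is weakly inaccessible or the successor of a singular cardinal, and the ideal is saturated below a stationary set $S$, then $\kappa\setminus S$ is fat.

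**Definition.** Let $\theta<\kappa$ be regular. A set $A\subseteq\kappa$ is *$\theta$-fat* if for every club $D\subseteq\kappa$, the set $A\cap D$ has a closed subset of order type $\theta+1$.

**Theorem A.** *Every weakly inaccessible cardinal $\kappa$ is the union of $\kappa$ pairwise disjoint fat sets.*

**Theorem B.** *Let $\kappa\ge\aleph_3$ be regular. There are sets $A_\tau\subseteq\kappa$, $\tau<\kappa^+$, with pairwise bounded intersections, such that:*

(a) *each $A_\tau$ is $\theta$-fat for every regular $\theta$ with $\theta^+<\kappa$;*

(b) *if $\kappa$ is weakly inaccessible or the successor of a singular cardinal, then each $A_\tau$ is fat.*

The models of [7] and [5] show that the restriction $\theta^+<\kappa$ cannot be dropped.

The first $\kappa$ of the sets $A_\tau$ can be made disjoint by removing a bounded set from each. Hence a regular uncountable $\kappa$ can fail to split into $\kappa$ fat sets only if it is the successor of a regular uncountable cardinal.

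Theorem B and [1] also give, for every strongly inaccessible $\kappa$, a family of $\kappa^+$ forcing notions of size $\kappa$ that are incompatible in a strong sense. Each preserves $V_\kappa$ and all cofinalities, but the product of any two forces $\operatorname{cf}\kappa=\omega$.

We do not know whether every fat *subset* of an inaccessible cardinal splits into two fat sets. For one length at a time we prove the following.

**Theorem C.** *Let $\theta$ and $\kappa$ be regular and uncountable, with $\theta^+<\kappa$. Every $\theta^+$-fat subset of $\kappa$ contains $\kappa$ pairwise disjoint $\theta$-fat sets.*

The proofs use three known ideas. Rounding ordinals down into a decreasing sequence of clubs comes from Shelah's club guessing [8]. Examining the first points of an intersection of clubs, and obtaining an antichain from a failure of guessing, come from [4]. Our finite descending sequences are a variant of Todorčević's walks [10].

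## 2. Proof of Theorem A

Let $\kappa\ge\aleph_3$ be regular; inaccessibility is used only at the end of the section. Let
$$\Theta=\{\theta:\theta\text{ is regular and uncountable, and }\theta^+<\kappa\}.$$

For each $\theta\in\Theta$ we shall find closed sets of order type $\theta+1$ whose successor points have cofinality $\theta^+$. A limit point of such a set will be able to compute successor points below it, and so to determine $\theta$. The main task is to make one computation work for all $\theta$ at once.

We adopt the convention that every club contains $0$ and that its other elements are limit ordinals. This does not affect the notion of a $\theta$-fat set. For a club $E$, let $E'$ consist of $0$ and the limit points of $E$ below $\kappa$. For $x<\kappa$ let
$$E^-(x)=\max\bigl(E\cap(x+1)\bigr),\qquad E^+(x)=\min\bigl(E\setminus(x+1)\bigr).$$
We say that $X$ is *almost contained* in $Y$ if $X\setminus Y$ is bounded in $\kappa$. Given at most $\kappa$ clubs, diagonal intersection yields a club almost contained in each of them.

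For every limit ordinal $\eta<\kappa$ fix a cofinal set $c_\eta\subseteq\eta$ of order type $\operatorname{cf}\eta$. Its $\iota$th element is denoted $c_\eta(\iota)$.

**Definition 2.1.** A *pair* $(E,F)$ consists of two clubs with $F\subseteq E'$. For $\xi<\alpha$ in $F$, the *walk from $\alpha$ to $\xi$* is given by $\eta_0=\alpha$ and, as long as $\eta_n>\xi$,
$$\eta_{n+1}=F^-\bigl(\min(c_{\eta_n}\setminus E^+(\xi))\bigr).$$

If $\eta_n>\xi$, then $\eta_n$ is a limit point of $E$, so $\eta_n>E^+(\xi)$. Thus $\eta_{n+1}$ is defined, and $\xi\le\eta_{n+1}<\eta_n$. The walk therefore reaches $\xi$ in finitely many steps. We let $g_{E,F}(\xi,\alpha)$ be its last term above $\xi$.

**Definition 2.2.** Let $\theta\in\Theta$. A *$\theta$-chain* is an increasing continuous sequence $b=\langle b_i:i\le\theta\rangle$ in $\kappa$ such that $b_0=0$ and $\operatorname{cf}b_{i+1}=\theta^+$ for all $i<\theta$. We identify $b$ with its range, and put
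$$\lim(b)=\{b_j:0<j\le\theta,\ j\text{ a limit ordinal}\}.$$

A pair $(E,F)$ *recognizes* $b$ if $b\subseteq F$ and the following hold.

1. If $b_j\in\lim(b)$ and $x\in c_{b_j}$, then $F^-(x)\in b$.
2. If $i<j\le\theta$ and $x=\min(c_{b_j}\setminus E^+(b_i))$, then $F^-(x)\in b$. Moreover, $F^-(x)=b_i$ if and only if $j=i+1$.

A set $A$ is *$\theta$-fat over $(E,F)$* if every club contains a $\theta$-chain $b$ that is recognized by $(E,F)$ and satisfies $\lim(b)\subseteq A$.

The set $\lim(b)$ is closed and has order type $\theta+1$. So a set that is $\theta$-fat over some pair is $\theta$-fat.

**Lemma 2.3.** *If $(E,F)$ recognizes $b$ and $i<j\le\theta$, then the walk from $b_j$ to $b_i$ stays in $b$, and $g_{E,F}(b_i,b_j)=b_{i+1}$.*

*Proof.* By (2), the walk goes from $b_k$ with $k>i+1$ to some $b_l$ with $i<l<k$. From $b_{i+1}$ it goes to $b_i$. ∎

A *tower* is a sequence of clubs $\langle E_\nu:\nu<\theta^+\rangle$ such that $E_\nu\subseteq E_\mu'$ whenever $\mu<\nu$.

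**Lemma 2.4.** *Let $\theta\in\Theta$, and let $\langle E_\nu:\nu<\theta^+\rangle$ be a decreasing sequence of clubs with intersection $E_*$.*

(a) *If $X\subseteq\kappa$ and $|X|\le\theta$, then for all sufficiently large $\nu$ we have $E_\nu^-(x)=E_*^-(x)$ for every $x\in X$.*

(b) *If the sequence is a tower and $\xi\in E_*$, then $\langle E_\nu^+(\xi):\nu<\theta^+\rangle$ is strictly increasing with supremum $E_*^+(\xi)$. In particular, $\operatorname{cf}E_*^+(\xi)=\theta^+$.*

*Proof.* Since $\theta^+<\kappa$, the set $E_*$ is a club.

(a) For fixed $x$ the ordinals $E_\nu^-(x)$ are nonincreasing, hence eventually constant. The eventual value belongs to every $E_\nu$, and so equals $E_*^-(x)$. As $|X|<\theta^+$, one bound serves for all $x\in X$.

(b) If $\mu<\nu$, then $E_\nu^+(\xi)$ is a limit point of $E_\mu$ above $\xi$. Hence $E_\mu^+(\xi)<E_\nu^+(\xi)\le E_*^+(\xi)$. Each $E_\nu$ contains a tail of the sequence, and so contains its supremum. The supremum is therefore $E_*^+(\xi)$. ∎

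**Lemma 2.5.** *Let $\theta\in\Theta$, let $\langle E_\nu:\nu<\theta^+\rangle$ be a tower, and let $b$ enumerate the first $\theta+1$ elements of its intersection $E_*$. Then $b$ is a $\theta$-chain, and it is recognized by $(E_\mu,E_\nu)$ for some $\mu<\nu<\theta^+$.*

*Proof.* By Lemma 2.4(b), $b$ is a $\theta$-chain. In particular, $\operatorname{cf}b_j\le\theta^+$ for every $j$.

Suppose that $i+1<j\le\theta$. The set $c_{b_j}\cap b_{i+1}$ is a proper initial segment of $c_{b_j}$. It therefore has size at most $\theta$, and is bounded in $b_{i+1}$. There are only $\theta$ choices of $(i,j)$, so Lemma 2.4(b) gives $\mu<\theta^+$ such that
$$c_{b_j}\cap b_{i+1}\subseteq E_\mu^+(b_i)\qquad\text{whenever }i+1<j\le\theta.$$
For $i<j\le\theta$ put $x_{ij}=\min(c_{b_j}\setminus E_\mu^+(b_i))$. Then
$$b_i<x_{ij}<b_{i+1}\ \text{ if }j=i+1,\qquad b_{i+1}\le x_{ij}<b_j\ \text{ if }j>i+1.$$

Let $X$ consist of all the $x_{ij}$ and all elements of the sets $c_{b_j}$ with $b_j\in\lim(b)$. Then $|X|\le\theta$ and $X\subseteq b_\theta$. By Lemma 2.4(a), choose $\nu>\mu$ such that $E_\nu^-$ and $E_*^-$ agree on $X$. For $x\in X$, the ordinal $E_\nu^-(x)$ is then the largest term of $b$ that is at most $x$. Conditions (1) and (2) follow. ∎

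**Corollary 2.6.** *For each $\theta\in\Theta$ there is a club $C_\theta$ with the following property. For every club $E\subseteq C_\theta$ there is a pair $(E,F)$ over which $\kappa$ is $\theta$-fat.*

*Proof.* Call $E$ *bad* if there is no such pair. If $E$ is bad, then for every club $F\subseteq E'$ we can choose a club $D(E,F)$ that contains no $\theta$-chain recognized by $(E,F)$.

Suppose that every club contains a bad club. Then we can recursively construct a tower of bad clubs such that
$$E_\sigma\subseteq D(E_\mu,E_\nu)\qquad\text{whenever }\mu<\nu<\sigma<\theta^+.$$
The chain given by Lemma 2.5 is recognized by some $(E_\mu,E_\nu)$ and is contained in $D(E_\mu,E_\nu)$, a contradiction. ∎

The corollary applies to *all* clubs $E\subseteq C_\theta$. This freedom lets us combine the different values of $\theta$, as follows.

**Lemma 2.7.** *Let $E$ be a club. For each $\theta\in\Theta$ let $(E^\theta,F^\theta)$ be a pair such that $E^\theta$ and $E$ differ by a bounded set. Then there are pairwise disjoint sets $H_\theta\subseteq\kappa\setminus(\theta+1)$, $\theta\in\Theta$, such that $A\cap H_\theta$ is $\theta$-fat whenever $A$ is $\theta$-fat over $(E^\theta,F^\theta)$.*

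*Proof.* Choose a club $F\subseteq E'$ that is almost contained in every $F^\theta$. Let $H_\theta$ be the set of nonzero $\alpha\in F$ such that
$$\operatorname{cf}g_{E,F}(F^-(x),\alpha)=\theta^+\qquad\text{for all sufficiently large }x\in c_\alpha.$$
These sets are pairwise disjoint, and every element of $H_\theta$ is at least $\theta^+$.

Let $A$ be $\theta$-fat over $(E^\theta,F^\theta)$, and let $D$ be a club. Choose $\zeta<\kappa$ such that $E^\theta\mathbin{\triangle}E\subseteq\zeta$ and $F\setminus F^\theta\subseteq\zeta$. There is a $\theta$-chain
$$b\subseteq\{0\}\cup\bigl((D\cap F)\setminus\zeta\bigr)$$
recognized by $(E^\theta,F^\theta)$, with $\lim(b)\subseteq A$. It suffices to show that $\lim(b)\subseteq H_\theta$.

Suppose that $x\ge b_1$ and $(F^\theta)^-(x)\in b$. Since $b\subseteq F$, we have $F^-(x)\ge(F^\theta)^-(x)\ge b_1\ge\zeta$. Hence $F^-(x)\in F^\theta$, and so
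$$F^-(x)=(F^\theta)^-(x).\tag{$*$}$$
Also $E^+(b_i)=(E^\theta)^+(b_i)$ for $i\ge1$. It follows that for $1\le i<j\le\theta$, the two pairs give the same walk from $b_j$ to $b_i$. By Lemma 2.3, $g_{E,F}(b_i,b_j)=b_{i+1}$.

Now let $b_j\in\lim(b)$ and $x\in c_{b_j}\setminus b_1$. By (1) and $(*)$, we have $F^-(x)=b_i$ for some $i$ with $1\le i<j$. Thus $g_{E,F}(F^-(x),b_j)=b_{i+1}$, which has cofinality $\theta^+$. Therefore $b_j\in H_\theta$. ∎

We now complete the proof of Theorem A. Take the clubs $C_\theta$ of Corollary 2.6, and a club $E$ almost contained in all of them. Put $E^\theta=E\cap C_\theta$, and choose $F^\theta$ so that $\kappa$ is $\theta$-fat over $(E^\theta,F^\theta)$. Lemma 2.7 gives disjoint sets $H_\theta$ such that each $H_\theta$ is $\theta$-fat.

If $\kappa$ is weakly inaccessible, then $\Theta$ has size $\kappa$. Split it into unbounded sets $\Theta_k$, $k<\kappa$. The sets $\bigcup_{\theta\in\Theta_k}H_\theta$ are pairwise disjoint. Each is $\theta$-fat for unboundedly many $\theta<\kappa$, and hence fat. Adding the remaining ordinals to one of them gives the partition. ∎

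## 3. Proof of Theorem B

We keep the notation of Section 2. The plan is to strengthen Corollary 2.6 and apply Lemma 2.7 again.

**Definition 3.1.** A pair is *$\theta$-rich* if there are $\kappa^+$ sets that are $\theta$-fat over it and have pairwise bounded intersections.

**Lemma 3.2.** *Let $\theta\in\Theta$, and suppose that $(E,F)$ is not $\theta$-rich. Then there are a club $K$ and a function $\Phi$ from clubs to clubs with the following property. For every $\theta$-chain $b\subseteq K$ recognized by $(E,F)$, there is a set $Y\subseteq b_\theta\setminus b$ of size at most $\theta$ such that, for all clubs $D$,*
$$b\subseteq\Phi(D)\quad\text{implies}\quad Y\cap D\ne\emptyset.$$

We first derive the theorem from this lemma.

**Lemma 3.3.** *For each $\theta\in\Theta$ there is a club $C_\theta$ such that every club $E\subseteq C_\theta$ is the first member of a $\theta$-rich pair.*

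*Proof.* Otherwise every club contains a club that is not the first member of any $\theta$-rich pair. We recursively construct a tower $\langle E_\sigma:\sigma<\theta^+\rangle$ of such clubs. Once $E_\mu$ and $E_\nu$ are chosen, with $\mu<\nu$, let $K_{\mu\nu}$ and $\Phi_{\mu\nu}$ be given by Lemma 3.2 for $(E_\mu,E_\nu)$. At stage $\sigma$ we require
$$E_\sigma\subseteq K_{\mu\nu}\cap\Phi_{\mu\nu}(E_\rho)\qquad\text{for all }\mu<\nu<\sigma\text{ and }\rho<\sigma.$$
This involves at most $\theta$ clubs, so the construction can proceed.

Let $E_*$ be the intersection of the tower, and let $b$ enumerate its first $\theta+1$ elements. By Lemma 2.5, some $(E_\mu,E_\nu)$ recognizes $b$. We have $b\subseteq K_{\mu\nu}$, and $b\subseteq\Phi_{\mu\nu}(E_\rho)$ for every $\rho<\theta^+$. So the set $Y$ of Lemma 3.2 meets every $E_\rho$.

Since $|Y|\le\theta$ and the clubs decrease, $Y$ meets $E_*$. This is impossible, because $E_*\cap b_\theta\subseteq b$. ∎

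Let $E$ be almost contained in all the clubs $C_\theta$ of Lemma 3.3, and put $E^\theta=E\cap C_\theta$. Choose $F^\theta$ so that $(E^\theta,F^\theta)$ is $\theta$-rich, as witnessed by sets $A^\theta_\tau$, $\tau<\kappa^+$. With $H_\theta$ as in Lemma 2.7, let
$$B_\tau=\bigcup_{\theta\in\Theta}\bigl(A^\theta_\tau\cap H_\theta\bigr).$$
Each $B_\tau$ is $\theta$-fat for all $\theta\in\Theta$. Being $\omega_1$-fat, it is also $\omega$-fat.

If $\sigma\ne\tau$, then $B_\sigma\cap B_\tau\cap H_\theta$ is bounded for each $\theta$. The function with value $\theta$ on $H_\theta$ is regressive, so $B_\sigma\cap B_\tau$ is nonstationary by Fodor's lemma. Since $|\tau|\le\kappa$, there is a club $D_\tau$ such that $D_\tau\cap B_\sigma\cap B_\tau$ is bounded for every $\sigma<\tau$. The sets $A_\tau=B_\tau\cap D_\tau$ have pairwise bounded intersections and satisfy (a).

Under the hypothesis of (b), every regular $\theta<\kappa$ satisfies $\theta^+<\kappa$. So (b) follows from the next fact (see [1]), whose proof we include.

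**Lemma 3.4.** *If $A$ is $\theta$-fat for every infinite regular $\theta<\kappa$, then $A$ is fat.*

*Proof.* We show by induction on $\tau<\kappa$ that for every club $D$, the set $A\cap D$ has a closed subset of type $\tau+1$. Only the limit case needs an argument.

Let $\langle\tau_i:i<\theta\rangle$ be increasing and cofinal in $\tau$, where $\theta=\operatorname{cf}\tau$. By the induction hypothesis, there is a club of $\delta\in D$ such that every final segment of $A\cap D\cap\delta$ contains closed sets of all the types $\tau_i+1$. Take a closed set $\{\delta_i:i\le\theta\}\subseteq A$ inside this club. Between $\delta_i$ and $\delta_{i+1}$ insert a closed subset of $A\cap D$ of type $\tau_i+1$. The resulting set is closed and has type at least $\tau+1$. ∎

### Proof of Lemma 3.2

Let $L$ and $D$ be clubs, and let $\iota<\theta^+$. Define $G(L,\iota,D)$ to be the set of nonzero $\alpha\in F'$ such that for all sufficiently large $x\in c_\alpha$, the ordinals $\xi=F^-(x)$ and $\gamma=g_{E,F}(\xi,\alpha)$ satisfy
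$$\operatorname{cf}\gamma=\theta^+\qquad\text{and}\qquad L^-(c_\gamma(\iota))\in D\setminus(\xi+1).$$
This set is increasing in $D$. Since $\alpha$ is a limit point of $F$, the ordinals $\xi$ converge to $\alpha$. Hence if $D_1$ is almost contained in $D_0$, then $G(L,\iota,D_1)$ is almost contained in $G(L,\iota,D_0)$.

**Sublemma 3.2.1.** *For all $L$ and $\iota$ there is a club $M(L,\iota)$ such that, for every club $D$, the set*
$$G(L,\iota,M(L,\iota))\setminus G(L,\iota,D)$$
*is not $\theta$-fat over $(E,F)$.*

*Proof.* Suppose not, and write $G(D)$ for $G(L,\iota,D)$. We choose clubs $D_\tau$, $\tau<\kappa^+$, starting with any $D_0$. Given $D_\tau$, choose $D_{\tau+1}$ so that $G(D_\tau)\setminus G(D_{\tau+1})$ is $\theta$-fat over $(E,F)$. Shrinking $D_{\tau+1}$ only enlarges this difference, so we may assume $D_{\tau+1}\subseteq D_\tau$. At limit stages take a club almost contained in all earlier ones.

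If $\sigma<\tau$, then $G(D_\tau)$ is almost contained in $G(D_{\sigma+1})$. So the differences $G(D_\tau)\setminus G(D_{\tau+1})$ have pairwise bounded intersections. Thus $(E,F)$ is $\theta$-rich, a contradiction. ∎

Choose a decreasing sequence of clubs $\langle L_\nu:\nu<\theta^+\rangle$ such that $L_{\nu+1}\subseteq M(L_\nu,\iota)$ for all $\nu,\iota<\theta^+$. Let $L_*$ be its intersection, and put $K=L_*'$.

For a club $D$, let $\Phi(D)$ be a club that contains no $\theta$-chain $b$ recognized by $(E,F)$ for which
$$\lim(b)\subseteq G(L_\nu,\iota,M(L_\nu,\iota))\setminus G(L_\nu,\iota,D)$$
holds for some $\nu,\iota<\theta^+$. Such a club exists by the sublemma, since $\theta^+<\kappa$.

Now let $b\subseteq K$ be a $\theta$-chain recognized by $(E,F)$. Each $b_{i+1}$ is a limit point of $L_*$, so $L_*^+(b_i)<b_{i+1}$. Choose a single $\iota<\theta^+$ such that $c_{b_{i+1}}(\iota)\ge L_*^+(b_i)$ for all $i<\theta$. Put
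$$y_i=L_*^-\bigl(c_{b_{i+1}}(\iota)\bigr),\qquad Y=\{y_i:i<\theta\}.$$
Then $b_i<y_i<b_{i+1}$, so $Y\subseteq b_\theta\setminus b$. By Lemma 2.4(a), there is $\nu<\theta^+$ such that $L_\nu^-(c_{b_{i+1}}(\iota))=y_i$ for all $i<\theta$.

Let $\alpha\in\lim(b)$ and $x\in c_\alpha$. By (1) and Lemma 2.3, there is $i$ such that $F^-(x)=b_i$ and $g_{E,F}(b_i,\alpha)=b_{i+1}$. The ordinal tested at $x$ in the definition of $G(L_\nu,\iota,\cdot)$ is therefore $y_i$. Since $Y\subseteq L_*\subseteq M(L_\nu,\iota)$, it follows that
$$\lim(b)\subseteq G(L_\nu,\iota,M(L_\nu,\iota)).$$
If $b\subseteq\Phi(D)$, then some $\alpha\in\lim(b)$ must also belong to $G(L_\nu,\iota,D)$. Hence some $y_i$ belongs to $D$. This proves Lemma 3.2, and with it Theorem B. ∎

## 4. Proof of Theorem C

Let $S$ be $\theta^+$-fat. The first points of an intersection of clubs need not lie in $S$, so we use a different minimality argument.

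Call a limit ordinal $\delta\in S$ *full* if $S$ contains a closed cofinal subset of $\delta$. Let $T$ and $U$ be the sets of full ordinals of cofinality $\theta$ and $\theta^+$ respectively. Both are stationary. Also $T\cap\delta$ is stationary in $\delta$ for every $\delta\in U$.

Let $R$ be the set of $\eta<\kappa$ such that $\operatorname{cf}\eta>\theta^+$ and $U\cap\eta$ is stationary in $\eta$. Then $T\cap\eta$ is stationary in $\eta$ for every $\eta\in R$.

We now choose the sets $c_\eta$ so that $c_\eta$ is closed in $\eta$ and disjoint from $U$ whenever $\operatorname{cf}\eta>\theta^+$ and $\eta\notin R$. For every limit ordinal $\eta\notin R$ we then have
$$c_\eta\cap\delta\text{ is bounded in }\delta\text{ for every }\delta\in U\cap\eta.\tag{$**$}$$
(If $\operatorname{cf}\eta\le\theta^+$, this holds because $|c_\eta\cap\delta|\le\theta$.)

For a club $F$ and $\xi<\kappa$, the *$(F,\xi)$-walk* from $\alpha\in F$ is given by $\eta_0=\alpha$ and $\eta_{n+1}=F^-(\min(c_{\eta_n}\setminus\xi))$, as long as $\eta_n>\xi$. Let $W(F,\xi,\delta)$ be the set of $\alpha\in S\cap F$ whose $(F,\xi)$-walk passes through $\delta$.

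**Lemma 4.1.** *There are $F$ and $\xi$ such that $W(F,\xi,\delta)$ is $\theta$-fat for unboundedly many $\delta<\kappa$.*

*Proof.* Suppose not. For a fixed $F$, close under the function that bounds, for each $\xi$, the $\delta$ for which $W(F,\xi,\delta)$ is $\theta$-fat. Then take a diagonal intersection of clubs witnessing that the remaining sets $W(F,\xi,\delta)$ are not $\theta$-fat. This gives a club $\widehat F\subseteq F'$ such that, whenever $\xi<\delta\in\widehat F$, the set
$$\bigl(W(F,\xi,\delta)\cap\widehat F\bigr)\setminus(\delta+1)$$
has no closed subset of type $\theta+1$.

Form a tower with $F_{\nu+1}=\widehat{F_\nu}$, taking intersections at limit stages, and let $F_*$ be its intersection. Choose $\delta\in U\cap F_*$, and let $\beta$ be the least element of $T\cap F_*$ above $\delta$. Since $\operatorname{cf}\beta=\theta$, Lemma 2.4(b) shows that $\beta$ is a limit point of $F_*$. As $\beta$ is full, there is a closed set $B\subseteq S\cap F_*\cap(\delta,\beta]$ of type $\theta+1$.

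No $\eta\in F_*\cap(\delta,\beta]$ belongs to $R$. Otherwise each $F_\nu\cap\eta$ would be a club in $\eta$, and so would $F_*\cap\eta$, because $\operatorname{cf}\eta>\theta^+$. Then $T\cap F_*$ would meet $(\delta,\eta)$, contrary to the choice of $\beta$.

The $(F_*,\delta)$-walks from the points of $B$ all end at $\delta$. Let $N$ be the set of their terms above $\delta$. Then $|N|\le\theta$ and $N\cap R=\emptyset$. By $(**)$, and since $\operatorname{cf}\delta=\theta^+$, there is $\xi<\delta$ such that
$$\min(c_\eta\setminus\xi)=\min(c_\eta\setminus\delta)\qquad\text{for all }\eta\in N.$$
By Lemma 2.4(a), choose $\nu$ such that $F_\nu^-$ and $F_*^-$ agree on all these ordinals. Then the $(F_\nu,\xi)$-walk from each $\alpha\in B$ passes through $\delta$. Thus $B\subseteq W(F_\nu,\xi,\delta)$, contrary to the choice of $F_{\nu+1}$. ∎

Fix $F$ and $\xi$ as in the lemma. For $\delta\in F$ let $n(\delta)$ be the length of the $(F,\xi)$-walk from $\delta$. There are $\kappa$ ordinals $\delta$ with the same value of $n(\delta)$ for which $W(F,\xi,\delta)$ is $\theta$-fat. A walk that passes through $\delta$ continues as the walk from $\delta$, so no walk passes through two of these ordinals. The corresponding sets $W(F,\xi,\delta)$ are therefore pairwise disjoint subsets of $S$. This proves Theorem C. ∎
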